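\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{mydef}{Definition}[section]
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\hat{\mathbb{Z}}^p}
\newcommand{\Af}{\mathbb{A}_f^p}
\newcommand{\Qb}{\breve{\mathbb{Q}}_p}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Rapoport-Zink uniformization of K3 moduli spaces\\ via plane sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kreutz's uniformization theorem for polarized K3 surfaces
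of degree $2d$ with supersingular reduction. In degree two, the image of the period
map is determined by its generic fiber, because smooth plane sextics extend across
codimension two. An explicit lattice and one Kummer surface reduce every other degree
to this case. The proof uses neither degenerations of K3 surfaces in positive or mixed
characteristic nor moduli of sheaves. It applies to all $p\ge 23$ prime to $d$, which
includes the original range $p>18d+4$. It also gives the uniformization for cubic
fourfolds for every $p\ge5$.
\end{abstract}

\tableofcontents

\section*{Introduction: Uniformization and the image of the period map}
\addcontentsline{toc}{section}{Introduction: Uniformization and the image of the period map}

The aim of this paper is to simplify the proof of the $p$-adic uniformization theorem
of Kreutz \cite{Kreutz}.

\subsection*{Shimura varieties of orthogonal type}

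Let $p\nmid 2d$ be a prime, $k=\bar{\F}_p$, $W=W(k)$ and $\Qb=W[1/p]$. Let $n\ge3$ be
a sufficiently large power of a prime $q\ne p$. Write $\Lambda_d$ for the primitive
cohomology lattice of a K3 surface of degree $2d$. The Shimura variety of
$G=SO(\Lambda_{d,\Q})$ with level $n$ has a smooth canonical model $\sS$ over
$\Z_{(p)}$. Howard-Pappas \cite{HP} and Shen \cite{Shen}, following Rapoport-Zink and
Kim, uniformize its basic locus and the tube over this locus:
\[
\overline{\sS}^{b,perf}\cong\coprod_g\Gamma_g\backslash X,\qquad
Sh^b\cong\coprod_g\Gamma_g\backslash\mathcal M .
\]
Here $X$ is an affine Deligne-Lusztig variety and $\mathcal M$ is a local Shimura
variety, with a specialization map $sp:|\mathcal M|\to|X|$. The discrete groups come
from a negative definite quadratic space $N_{d,\Q}$. If $I_\phi=SO(N_{d,\Q})$ and
$K_n^p$ is the level group away from $p$, then $g$ runs through representatives of
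$I_\phi(\Q)\backslash G(\Af)/K_n^p$ and $\Gamma_g=I_\phi(\Q)\cap gK_n^pg^{-1}$.

\subsection*{Moduli spaces of K3 surfaces}

The period map of Rizov \cite{Rizov} and Madapusi Pera \cite{MP} embeds the moduli space
$M_{2d,n}$ of primitively polarized K3 surfaces with level structure as an open subscheme
of $\sS$. Over $\CC$ its complement is the locus where some integral class of square $-2$
is a Hodge class. Kreutz's theorem is the corresponding statement for the supersingular
locus $\overline M_{2d,ss,n}$ and its tube $M^{ss}_{2d,n,\Qb}$. Put
\[
\Delta_g=\{\delta\in N_{d,\Q}\mid \delta^2=-2,\ g^{-1}\delta\in\Lambda_{d,\Zh}\},\qquad
Z_\delta=\{x\in X(k)\mid x^{-1}\delta\in\Lambda_{d,W}\}.
\]

\begin{thm}[cf. Theorem \ref{main}]\label{intromain}
Let $p\ge23$ and $p\nmid d$. Then $X(k)\setminus\bigcup_{\delta\in\Delta_g}Z_\delta$ is
the set of $k$-points of a $\Gamma_g$-stable open subscheme $X_g^\circ\subset X$. With
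$\mathcal M_g^\circ=sp^{-1}(X_g^\circ)$, the period map gives isomorphisms
\[
\overline M_{2d,ss,n}^{perf}\cong\coprod_g\Gamma_g\backslash X_g^\circ,\qquad
M^{ss}_{2d,n,\Qb}\cong\coprod_g\Gamma_g\backslash\mathcal M_g^\circ .
\]
\end{thm}

Kreutz proves this for $p>18d+4$ (\cite{Kreutz}, Theorems 0.1 and 0.2), a condition
which implies ours.

The difficulty is to produce a K3 surface for each point of $X_g^\circ$. Kreutz obtains
it from Matsumoto's surjectivity theorem (\cite{Matsumoto}, Theorem 4.1). That theorem
rests on semistable reduction, the minimal model program in mixed characteristic,
simultaneous resolution, the classification of log K3 surfaces, and a weight spectral
sequence for algebraic spaces. Two other approaches to supersingular periods are known.
Ogus \cite{OgusTorelli} uses the theorem of Rudakov, Zink and Shafarevich that
supersingular K3 surfaces do not degenerate (cf. \cite{RZS}). Bragg-Lieblich \cite{BL}
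and Bragg-Yang \cite{BY} use moduli of twisted sheaves. These two approaches also reach
smaller primes than ours, so what is new in Theorem \ref{intromain} is its proof. The
theories just listed are replaced by two elementary observations.

\begin{enumerate}[(1)]
\item A polarized K3 surface of degree two is given by a sextic form with invertible
discriminant, and units extend across codimension two. It follows that in degree two the
complement of the moduli space in $\sS$ is the closure of its generic fiber, which is
known from the complex theory (Section \ref{degtwo}).
\item Whether a supersingular period comes from a K3 surface does not depend on the
polarization. If the Artin invariant is at least two, a congruence modulo $p$ exhibits
a class of square two orthogonal to no root, so (1) applies (Section \ref{seclattice}).
The periods of Artin invariant one come from a Kummer surface.
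\end{enumerate}

\begin{rem}
\begin{enumerate}[(i)]
\item Like \cite{Kreutz}, we take as given the integral period map and the uniformization
of $\sS$, which are needed to state the theorem. The other substantial results we quote are
the image of the \emph{complex} period map in degree two, and the fact that the geometric
components of $\sS$ stay irreducible modulo $p$. The only K3 surfaces in characteristic $p$
whose existence we assume are double planes and the Kummer surface of the square of a
supersingular elliptic curve.
\item Several ideas have precedents. Supersingular K3 surfaces are studied through double
planes, with singular branch curves allowed, in \cite{RZS} and \cite{Shimada}. The extension
property in (1) is a local form of the classical fact that moduli spaces of smooth
hypersurfaces are affine. For complements of integral period maps in other cases see
(\cite{Achter}, Remark 5.4). Degtyarev (\cite{Degtyarev}, \S1.5) proposes to find smooth
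models by passing from Artin invariant one to root-free sublattices. Removing roots by a
congruence against a Weyl vector is familiar from constructions of the Leech lattice
(\cite{CS}, Chapter 24).
\end{enumerate}
\end{rem}

\subsection*{Moduli spaces of cubic fourfolds}

Kreutz also sketches a uniformization for cubic fourfolds, valid outside an unspecified
finite set of primes (\cite{Kreutz}, Theorem 0.3). Since these are hypersurfaces,
observation (1) applies to them directly.

\begin{thm}[cf. Theorem \ref{cubic}]
The uniformization of the moduli space of smooth cubic fourfolds with supersingular
reduction holds for every $p\ge5$.
\end{thm}

\section{Moduli spaces of K3 surfaces}

This section and the next fix notation and state the results that we quote. A general
reference for K3 surfaces is \cite{Huy}. Throughout, $p$ is odd and prime to $d$.

\subsection{K3 surfaces and their cohomology}

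A \emph{root} of a lattice is a vector of square $-2$. We call a vector \emph{regular} if it
is orthogonal to no root of the lattice.

\begin{prop}\label{k3facts}
Let $Y$ be a K3 surface over an algebraically closed field of characteristic $\ne2$.
\begin{enumerate}[(i)]
\item Ample classes are regular in $NS(Y)$. A regular class of positive square can be made
ample by applying $\pm1$ and reflections in roots.
\item If $\mathcal L$ is ample and $\mathcal L^2=2$, then $h^0(\mathcal L)=3$, the higher
cohomology of $\mathcal L$ vanishes, and $|\mathcal L|$ makes $Y$ a double cover of
$\mathbb P^2$ branched along a smooth sextic. Every such double cover is a K3 surface.
\item Over $k$, a class in $NS(Y)_\Q$ lies in $NS(Y)$ if and only if its realizations lie in
$H^2_{\acute et}(Y,\Zh(1))$ and $H^2_{cris}(Y/W)$.
\end{enumerate}
\end{prop}

For (i) see (\cite{Huy}, \S\S8.1--8.2), and for (ii) see \cite{SD}. Part (iii) expresses the
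injectivity of $NS(Y)/\ell\to H^2_{\acute et}(Y,\mu_\ell)$, which follows from the Kummer
sequence, and of $NS(Y)/p\to H^2_{dR}(Y)$ (\cite{Ogus}, \S1).

\subsection{Moduli spaces}

Let $\Lambda=E_8(-1)^{\oplus2}\oplus U^{\oplus3}$, with standard basis $e_i,f_i$ of the
$i$-th hyperbolic plane. Put $\lambda=e_1+df_1$ and $\Lambda_d=\lambda^\perp$. Let
$\mathcal G$ be the stabilizer of $\lambda$ in $SO(\Lambda)$, so that $G=\mathcal G_\Q$. Let
$O_n^p$ be the group of isometries of $\Lambda_{\Zh}$ which fix $\lambda$ and are congruent
to $1$ modulo $n$, and put $K_n^p=O_n^p\cap G(\Af)$.

Let $\mathfrak M_{2d}$ be the stack over $\Z_{(p)}$ of K3 surfaces $Y$ with a primitive
polarization $\xi$ of degree $2d$. In a family, $\xi$ is a section of the relative Picard
functor. A level structure on a geometric point $(Y,\xi)$ is an $O_n^p$-orbit of isometries
$\eta:\Lambda_{\Zh}\to H^2_{\acute et}(Y,\Zh(1))$ with $\eta(\lambda)=\xi$. Level structures
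define a finite \'etale cover $M_{2d,n}\to\mathfrak M_{2d}$, which is a scheme for large $n$
(\cite{MP}, \S2).

\subsection{Supersingular K3 surfaces}

Let $\sigma$ be the Frobenius of $W$. For a lattice $T$ it acts on $T\otimes\Qb$ through the
second factor.

\begin{mydef}\label{defperiod}
A \emph{supersingular period} is a pair $(T,H)$, where $T$ is a lattice of signature $(1,21)$
with $T_{\Zh}\cong\Lambda_{\Zh}$, and $H\subset T\otimes\Qb$ is a self-dual $W$-lattice with
\[
\operatorname{length}\big((H+\sigma H)/H\big)=1,\qquad H\cap T_{\Q_p}=T_{\Z_p}.
\]
\end{mydef}

In the language of \cite{Ogus}, $(H,p\sigma)$ is a supersingular K3 crystal with Tate module
$T_{\Z_p}$. The lattice $T$ is even because $p\neq2$. A K3 surface $Y$ over $k$ of Picard
rank $22$ gives the supersingular period $(NS(Y),H^2_{cris}(Y/W))$. We call a period
\emph{geometric} if it is isomorphic to one of this form.

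\begin{prop}\label{ssfacts}
\begin{enumerate}[(i)]
\item \textnormal{(\cite{Ogus}, \S3)} For a supersingular period one has
$T^\vee/T\cong(\Z/p)^{2a}$ with $a\ge1$. The integer $a$ is called the Artin invariant.
\item \textnormal{(\cite{RS}, \S1; \cite{Huy}, \S17.2)} Up to isometry there is at most one
even lattice of signature $(1,21)$ with discriminant group $(\Z/p)^{2a}$.
\item \textnormal{(\cite{Ogus}, \S7)} If $E$ is a supersingular elliptic curve over $k$, the
Kummer surface of $E\times E$ has Picard rank $22$ and Artin invariant $1$.
\end{enumerate}
\end{prop}

Parts (i) and (ii) are statements about quadratic forms and involve no geometry. If $T$
contains a vector whose square is prime to $p$, then $2a\le21$, so $a\le10$.

\section{Shimura varieties of orthogonal type}

We recall special endomorphisms, the period map and the uniformization of the basic locus.
References are \cite{MP}, \cite{MP2}, \cite{HP} and \cite{Shen}.

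\subsection{Integral canonical models}

Let $\sS$ be the integral canonical model (\cite{Kisin}, \cite{MP2}) of the Shimura variety
of $G$ with level $\mathcal G(\Z_p)K_n^p$. It is smooth, separated and of finite type over
$\Z_{(p)}$. The Kuga-Satake abelian variety at a geometric point $s$ has a lattice $L_s$ of
\emph{special endomorphisms}. It embeds isometrically in a $\Zh$-lattice $L_s^p$, which comes
with an orbit $\eta_sK_n^p$ of isometries $\Lambda_{d,\Zh}\to L_s^p$. For $s\in\sS(k)$ it also
embeds in a self-dual $W$-lattice $L_{cris,s}$, and its image is fixed by the Frobenius of
$L_{cris,s}[1/p]$. The basic locus $\overline{\sS}^b\subset\sS_k$ is the closed subset where
this isocrystal has slope zero. We normalize the signs of all forms to agree with $\Lambda_d$.

\begin{prop}\label{shfacts}
\begin{enumerate}[(i)]
\item For $s\in\sS(\CC)$, the lattice $L_s$ consists of the integral Hodge classes in the
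weight zero Hodge structure attached to $s$. For $s\in\sS(k)$, it consists of the elements of
$L_{s,\Q}$ whose realizations lie in $L_s^p$ and $L_{cris,s}$.
\item If $t$ specializes to $s$, there is an isometric embedding $L_t\hookrightarrow L_s$
compatible with an isometry $L_t^p\cong L_s^p$.
\item Each connected component of $\sS_W$ has irreducible special fiber.
\item The basic locus is nonempty. For $s\in\overline{\sS}^b(k)$, the lattice $L_s$ is
negative definite, $L_s\otimes\Af=L_s^p\otimes\Q$, and $L_s\otimes\Qb=L_{cris,s}[1/p]$.
\end{enumerate}
\end{prop}

For (i) and (ii) see (\cite{MP2}, \S5). Part (iii) comes from the existence of smooth toroidal
compactifications (\cite{MP2}, \S8; \cite{MP3}). For (iv) see (\cite{HP}, \S7.2) and
(\cite{MP}, \S5).

\subsection{The period map}

\begin{thm}[\cite{Rizov}; \cite{MP}, \S4, especially 4.15 and 4.17]\label{period}
There is an open immersion $\varphi:M_{2d,n}\hookrightarrow\sS$ extending the complex period
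map. If $(Y,\xi,\eta)\in M_{2d,n}(k)$ has image $s$, then $L_s$, $L_s^p$ and $L_{cris,s}$ are
compatibly identified with the orthogonal complements of $\xi$ in
\[
NS(Y),\qquad H^2_{\acute et}(Y,\Zh(1)),\qquad H^2_{cris}(Y/W)(1).
\]
The identifications respect the forms and Frobenius, and $\eta_s$ is the restriction of an
element of $\eta O_n^p$. In particular $\varphi^{-1}(\overline{\sS}^b)$ is the supersingular
locus $\overline M_{2d,ss,n}$.
\end{thm}

The construction in \cite{MP} requires an orientation. As in \cite{Kreutz}, it is supplied by
the determinant of the $q$-component of $\eta$, which depends only on $\eta O_n^p$ since
$n\ge3$.

\begin{thm}[\cite{Horikawa}, \cite{Shah}; cf. \cite{Huy}, Remark 6.3.7]\label{complex}
Let $d=1$. A point $t\in\sS(\CC)$ lies in the image of $\varphi$ if and only if $L_t$ has no
root. In particular the image is dense in $\sS_\CC$.
\end{thm}

\subsection{Rapoport-Zink uniformization}

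Fix $s_0\in\overline{\sS}^b(k)$ and put $N_{d,\Q}=L_{s_0,\Q}$. If $s_0$ comes from a polarized
K3 surface, as in \cite{Kreutz}, this is the primitive part of its rational N\'eron-Severi
group. Using $\eta_{s_0}$ and an isometry $\Lambda_{d,W}\cong L_{cris,s_0}$, we identify
\begin{equation}\label{ident}
N_{d,\Q}\otimes\Af=\Lambda_d\otimes\Af,\qquad N_{d,\Q}\otimes\Qb=\Lambda_d\otimes\Qb .
\end{equation}
On the latter space, $\sigma$ always denotes the Frobenius which fixes $N_{d,\Q}$. It equals
$b\sigma_\Lambda$, where $\sigma_\Lambda$ is the Frobenius fixing $\Lambda_d$ and
$b\in G(\Qb)$ is basic. Let $\mu(t)=\mathrm{diag}(t,1,\dots,1,t^{-1})$, and let $X$ and
$\mathcal M$ be the affine Deligne-Lusztig variety and the local Shimura variety of $(G,b,\mu)$
with level $\mathcal G(\Z_p)$. Thus $X(k)$ consists of the $x\in G(\Qb)/\mathcal G(W)$ with
$x^{-1}b\sigma_\Lambda(x)\in\mathcal G(W)\mu(p)\mathcal G(W)$. By the Cartan decomposition,
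this condition is equivalent to
\begin{equation}\label{length}
\operatorname{length}\big((x\Lambda_{d,W}+\sigma(x\Lambda_{d,W}))/x\Lambda_{d,W}\big)=1 .
\end{equation}

\begin{thm}[\cite{HP}, Theorems 3.3.2 and 7.2.4; \cite{Shen}, \S\S6 and 8]\label{RZ}
With $I_\phi=SO(N_{d,\Q})$ there are isomorphisms
\[
\overline{\sS}^{b,perf}\cong I_\phi(\Q)\backslash X\times G(\Af)/K_n^p,\qquad
Sh^b\cong I_\phi(\Q)\backslash\mathcal M\times G(\Af)/K_n^p,
\]
compatible with specialization, where $Sh^b$ is the generic fiber of the completion of $\sS_W$
along $\overline{\sS}^b$. If the $k$-point $s$ corresponds to $[x,g]$, there is an isometry
$L_{s,\Q}\cong N_{d,\Q}$ taking $L_{cris,s}$ to $x\Lambda_{d,W}$ and $\eta_sK_n^p$ to $gK_n^p$.
\end{thm}

\begin{rem}
The description of points is part of the construction. On the GSpin cover, a pair
$(\tilde x,\tilde g)$ is sent to an abelian variety with a tensor-preserving quasi-isogeny to
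the one at $s_0$, whose Dieudonn\'e module and level structure are the translates by
$\tilde x$ and $\tilde g$. Conjugation by this quasi-isogeny is the asserted isometry.
Likewise $I_\phi$ is the group of tensor-preserving self-quasi-isogenies at $s_0$ modulo
scalars. Conjugation maps it to $SO(N_{d,\Q})$, and this map is an isomorphism because over
$\Q_\ell$ it is the identity of $G$.
\end{rem}

\section{The $p$-adic period map}

We translate the points of the double quotient into supersingular periods. This separates the
role of the polarization from the question of existence of a K3 surface.

Put $N_\Q=\Q\lambda\oplus N_{d,\Q}$ and extend (\ref{ident}) to $\Lambda$ by the identity on
$\lambda$. For $x\in X(k)$ and $g\in G(\Af)$ define
\[
H_x=x\Lambda_W=W\lambda\oplus x\Lambda_{d,W},\qquad
T_{x,g}=\{v\in N_\Q\mid v\in H_x,\ v\in g\Lambda_{\Zh}\}.
\]
Then $T_{x,g}$ is a lattice with completions $H_x\cap N_{\Q_p}$ at $p$ and $g\Lambda_{\Zh}$
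away from $p$. By (\ref{length}), $(T_{x,g},H_x)$ is a supersingular period. It contains
$\lambda$ as a primitive vector, so its Artin invariant is at most $10$. For $s=[x,g]$,
Theorem \ref{RZ} and Proposition \ref{shfacts}(i) give
\begin{equation}\label{Ls}
L_s\cong\lambda^\perp\cap T_{x,g}
=\{\delta\in N_{d,\Q}\mid x^{-1}\delta\in\Lambda_{d,W},\ g^{-1}\delta\in\Lambda_{d,\Zh}\}.
\end{equation}

\begin{prop}\label{dictionary}
The point $[x,g]$ lies in the image of $\varphi$ if and only if $(T_{x,g},H_x)$ is geometric
and $\lambda$ is regular in $T_{x,g}$.
\end{prop}

\begin{proof}
Suppose $\varphi(Y,\xi,\eta)=[x,g]$. Compose the isometries of Theorems \ref{period} and
\ref{RZ} and extend by $\xi\mapsto\lambda$. This gives an isometry
$\rho:NS(Y)_\Q\cong N_\Q$ with
\begin{equation}\label{rho}
\rho(\xi)=\lambda,\qquad\rho\big(H^2_{cris}(Y/W)\big)=H_x,\qquad\rho\eta\in gO_n^p .
\end{equation}
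By Proposition \ref{k3facts}(iii) we have $\rho(NS(Y))=T_{x,g}$. So the period is geometric,
and $\lambda$ is regular because $\xi$ is ample.

Conversely, let $\lambda$ be regular and let $\rho$ be an isomorphism from the period of a K3
surface $Y$ to $(T_{x,g},H_x)$. The reflections $v\mapsto v+\langle v,\delta\rangle\delta$ in
roots of $T_{x,g}$ preserve $H_x$, and so does $-1$. By Proposition \ref{k3facts}(i) we may
therefore assume that $\xi=\rho^{-1}(\lambda)$ is ample. With $\eta=\rho^{-1}g$ we obtain a
supersingular point $(Y,\xi,\eta)$ of $M_{2d,n}$ satisfying (\ref{rho}).

Let $[x',g']$ be its image, and let $\rho'$ be the isometry provided by the first paragraph.
Then $\gamma=\rho'\rho^{-1}$ is an isometry of $N_\Q$ fixing $\lambda$, with
$\gamma H_x=H_{x'}$ and $g'^{-1}\gamma g\in O_n^p$. The $q$-component of the last relation
shows $\det\gamma\equiv1\pmod n$, so $\det\gamma=1$. Hence $\gamma\in I_\phi(\Q)$,
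$x'^{-1}\gamma x\in\mathcal G(W)$ and $g'^{-1}\gamma g\in K_n^p$. Thus $[x',g']=[x,g]$.
\end{proof}

\begin{prop}\label{allperiods}
Let $(T,H)$ be a supersingular period and $\xi\in T$ a primitive vector of square $2d$. Then
$(T,H,\xi)\cong(T_{x,g},H_x,\lambda)$ for some $x\in X(k)$ and $g\in G(\Af)$.
\end{prop}

\begin{proof}
The spaces $T_\Q$ and $N_\Q$ are isometric at every place other than $p$. The ratio of their
discriminants is thus a square at almost all places, hence a square. Their Hasse invariants at
$p$ agree by the product formula. By the theorems of Hasse-Minkowski and Witt we may assume
$T_\Q=N_\Q$ and $\xi=\lambda$.

Self-dual $W$-lattices have orthonormal bases, so there is an isometry $x:\Lambda_W\to H$. By
definition there are isometries $g_\ell:\Lambda_{\Z_\ell}\to T_{\Z_\ell}$ for $\ell\ne p$. In a
unimodular quadratic module over a local ring, primitive vectors of the same norm are conjugate
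(Witt's theorem; \cite{Kneser}, \S4). So we can choose $x$ and the $g_\ell$ to fix $\lambda$.
After composing with the reflection in $e_2-f_2$ where necessary, they have determinant $1$.
Then $x\in G(\Qb)$ satisfies (\ref{length}), and $g=(g_\ell)$ lies in $G(\Af)$ because
$T_{\Z_\ell}=\Lambda_{\Z_\ell}$ for almost all $\ell$. Finally $T=T_{x,g}$, since the two
lattices have the same completions.
\end{proof}

\section{The image of the period map}

We first treat degree two. We then construct classes of degree two, and deduce that all the
periods $(T_{x,g},H_x)$ are geometric.

\subsection{The image in degree two}\label{degtwo}

In this subsection $d=1$ and $p$ is any odd prime. We regard $M=M_{2,n}$ as an open subscheme
of $\sS$.

\begin{prop}\label{extension}
Let $R$ be a strictly henselian regular local $\Z_{(p)}$-algebra of dimension two, with
punctured spectrum $S^\circ$. Every morphism $S^\circ\to M$ extends to $\Spec R$.
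\end{prop}

\begin{proof}
We have $\mathcal O(S^\circ)=R$. Vector bundles on $S^\circ$ are trivial, since finite
reflexive $R$-modules are free. Moreover $H^2(S^\circ,\mathbb G_m)=H^2(\Spec R,\mathbb G_m)=0$
by purity for the Brauer group in dimension two (\cite{Brauer}, \S6).

Let $f:Y\to S^\circ$ be the given family. As $H^2(S^\circ,\mathbb G_m)=0$, its polarization is
the class of a line bundle $\mathcal L$. By Proposition \ref{k3facts}(ii), $f_*\mathcal L$ is
free of rank three and commutes with base change. It defines a morphism
$\pi:Y\to\mathbb P^2_{S^\circ}$, which is finite flat of degree two because this holds on
fibers. The trace zero part of $\pi_*\mathcal O_Y$ is a line bundle of degree $-3$ on fibers,
hence isomorphic to $\mathcal O(-3)$. So $Y$ is the double plane
\[
w^2=F(x_0,x_1,x_2)
\]
for a sextic form $F$ with coefficients in $\mathcal O(S^\circ)=R$.

The discriminant is an integer polynomial in the coefficients of a form, and over any field it
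vanishes exactly when the hypersurface is not smooth \cite{Demazure}. The discriminant of $F$
is invertible on $S^\circ$, so it is a unit of $R$. The same equation therefore defines a
polarized K3 surface over $R$. Its scheme of level structures is finite \'etale over $R$,
hence a disjoint union of copies of $\Spec R$. As $S^\circ$ is connected, the level structure
extends too.
\end{proof}

\begin{prop}\label{imagetwo}
If $s\in\sS(k)$ and $L_s$ has no root, then $s$ lies in $M$.
\end{prop}

\begin{proof}
We first show that $M_k$ is dense in $\sS_k$. The smooth sextic forms make up an open
subscheme of $\mathbb A^{28}_W$ with nonempty special fiber, and it surjects onto
$\mathfrak M_{2,W}$. So this stack is connected and has a $k$-point. Let $C$ be a connected
component of $\sS_W$. Then $C\cap M_W$ is nonempty by Theorem \ref{complex}. It is open and
closed in $M_W$, so it is finite \'etale over $\mathfrak M_{2,W}$ and surjects onto it. Hence
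$M_k$ meets $C_k$, which is irreducible by Proposition \ref{shfacts}(iii). This proves density.

Now let $t$ be the generic point of an irreducible component of $B=\sS\setminus M$, and suppose
that $t$ has characteristic $p$. By density, $t$ is not a generic point of the special fiber,
so the regular local ring $\mathcal O_{\sS,t}$ has dimension at least two. Let $R$ be the
quotient of its strict henselization by all but two members of a regular system of parameters.
The natural map $j:\Spec R\to\sS$ sends the closed point to $t$. It sends all other points to
proper generizations of $t$, and these lie in $M$. By Proposition \ref{extension},
$j|_{S^\circ}$ extends to a morphism $\Spec R\to M$, which equals $j$ because $\sS$ is
separated. Thus $t\in M$, a contradiction.

Consequently every $s\in B(k)$ is a specialization of a point $t\in B$ of characteristic zero.
Embed the residue field of $t$ in $\CC$. Then $L_t$ has a root by Theorem \ref{complex}, and so
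does $L_s$ by Proposition \ref{shfacts}(ii).
\end{proof}

\subsection{Classes of degree two}\label{seclattice}

This is the only step which needs a lower bound on $p$.

\begin{prop}\label{lattice}
Let $p\ge23$ and $2\le a\le10$. An even lattice $T$ of signature $(1,21)$ with
$T^\vee/T\cong(\Z/p)^{2a}$ contains a regular vector of square $2$.
\end{prop}

\begin{proof}
By Proposition \ref{ssfacts}(ii) it is enough to construct one such lattice with such a vector.
We start from $a=1$ and remove the unwanted roots by a congruence.

\emph{The lattice with $a=1$.} Let $A=\{v\in\Z^{18}\mid\sum v_i=0\}$ with $v^2=-\sum v_i^2$.
The vector $\omega=\frac16(5,5,5,-1,\dots,-1)\in A^\vee$ has square $-5/2$ and order $6$ modulo
$A$. Let $h^2=2$ and put
\[
\Pi=(\Z h\oplus A)+\Z(\tfrac12h+\omega).
\]
The added vector has square $-2$, so $\Pi$ is even. It contains a lattice of discriminant
$\pm36$ with index $6$, so it is unimodular, of signature $(1,17)$. The complement of $h$ in
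$\Pi$ is $A\cup(A+2\omega)\cup(A-2\omega)$. A vector of $A+2\omega$ has coordinates
$m_i-\frac13$ with $m_i\in\Z$ and $\sum m_i=6$, so its square is $2-\sum m_i^2\le-4$. Hence the
roots of $\Pi$ orthogonal to $h$ are just the differences $\epsilon_i-\epsilon_j$ of standard
basis vectors of $\Z^{18}$.

Let $Q$ be a maximal order in the quaternion algebra over $\Q$ ramified at $p$ and $\infty$,
with $v^2=-2\,\mathrm{nrd}(v)$. The ideal $pQ^\vee$ is the two-sided prime above $p$. We have
$Q^\vee/Q\cong(\Z/p)^2$ and $Q/pQ^\vee=\F_{p^2}$, and $\mathrm{nrd}$ reduces to the norm of
$\F_{p^2}$. The roots of $Q$ are its units, and there are at most six because $p\ge5$
(\cite{Vigneras}, Chapters II and V).

The lattice $T_1=\Pi\oplus Q$ is even of signature $(1,21)$, with discriminant group
$(\Z/p)^2$. Its roots orthogonal to $h$ are the $\epsilon_i-\epsilon_j$ and the units of $Q$,
since a root in a sum of even definite lattices lies in one summand. The quotient
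\[
V=T_1/pT_1^\vee=\Pi/p\Pi\oplus\F_{p^2}
\]
is a nondegenerate quadratic space of dimension $20$ over $\F_p$.

\emph{The congruence.} The vector $u_0=(17,15,\dots,-15,-17)\in A$ satisfies
\[
\langle u_0,\epsilon_i-\epsilon_j\rangle=2(i-j)\not\equiv0\pmod p\quad(i\ne j),\qquad
u_0^2=-2\cdot969 .
\]
As $969=3\cdot17\cdot19$ is prime to $p$, there are $p+1$ elements $z\in\F_{p^2}$ of norm
$-969$. A line in $\F_{p^2}$ contains at most two of them, and at most three lines are
orthogonal to a unit of $Q$. So we may choose $z$ orthogonal to no unit. Then $u=u_0+z\in V$ is
isotropic and orthogonal to $h$. It pairs nontrivially with every root of $T_1$ orthogonal
to $h$.

The complement of $h$ in $V$ is nondegenerate of dimension $19$, so it has Witt index $9$.
Since $1\le a-1\le9$, it has a totally isotropic subspace $J\ni u$ of dimension $a-1$. Let
$T\subset T_1$ be the preimage of $J^\perp\subset V$. It has index $p^{a-1}$, so $T^\vee/T$ has
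order $p^{2a}$. Moreover $pT^\vee$ is the preimage of $J$, so $pT^\vee\subset T$. Thus
$T^\vee/T\cong(\Z/p)^{2a}$. Finally $h\in T$, and no root orthogonal to $h$ lies in $T$,
because $u\in J$.
\end{proof}

\subsection{The image in arbitrary degree}

\begin{thm}\label{existence}
For $p\ge23$, every supersingular period $(T,H)$ of Artin invariant $a\le10$ is geometric.
\end{thm}

\begin{proof}
Suppose $a\ge2$. Proposition \ref{lattice} gives a regular vector $h\in T$ of square $2$,
necessarily primitive. By Proposition \ref{allperiods} with $d=1$, we have
$(T,H,h)\cong(T_{x,g},H_x,\lambda)$ for a point $s=[x,g]$ of the Shimura variety for degree
two. By (\ref{Ls}) the lattice $L_s\cong h^\perp$ has no root. So $s$ lies in the image of
$\varphi$ by Proposition \ref{imagetwo}, and $(T,H)$ is geometric by Proposition
\ref{dictionary}.

Suppose $a=1$. By Proposition \ref{ssfacts}(ii) and (iii) we may identify $T$ with $NS(Y)$ for
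a Kummer surface $Y$. Let $H'=H^2_{cris}(Y/W)$. The self-dual lattices containing $T_W$
correspond to the isotropic lines in the nondegenerate plane $T_W^\vee/T_W$ over $k$, so there
are exactly two. Since $\sigma H'\ne H'$, they are $H'$ and $\sigma H'$. Hence $(T,H)$ is the
period of $Y$ or of its Frobenius twist $Y\otimes_{k,\sigma}k$.
\end{proof}

\begin{cor}\label{image}
Let $p\ge23$ and $p\nmid d$. A point $[x,g]$ lies in the image of $\varphi$ if and only if
$x\notin\bigcup_{\delta\in\Delta_g}Z_\delta$.
\end{cor}

\begin{proof}
By Theorem \ref{existence} and Proposition \ref{dictionary}, the point lies in the image if and
only if $\lambda^\perp\cap T_{x,g}$ has no root. By (\ref{Ls}), the roots of this lattice are
the $\delta\in\Delta_g$ with $x\in Z_\delta$.
\end{proof}

\subsection{$p$-adic uniformization of the K3 moduli space}

Recall that $M^{ss}_{2d,n,\Qb}$ is the rigid generic fiber of the completion of $M_{2d,n,W}$
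along $\overline M_{2d,ss,n}$.

\begin{thm}\label{main}
Let $p\ge23$ and $p\nmid d$. There is a unique open subscheme $X_g^\circ\subset X$ with
$X_g^\circ(k)=X(k)\setminus\bigcup_{\delta\in\Delta_g}Z_\delta$, and it is stable under
$\Gamma_g$. With $\mathcal M_g^\circ=sp^{-1}(X_g^\circ)$, the map $\varphi$ induces isomorphisms
\[
\overline M_{2d,ss,n}^{perf}\cong\coprod_g\Gamma_g\backslash X_g^\circ,\qquad
M^{ss}_{2d,n,\Qb}\cong\coprod_g\Gamma_g\backslash\mathcal M_g^\circ
\]
of perfect schemes over $k$ and of rigid spaces over $\Qb$.
\end{thm}

\begin{proof}
By Theorems \ref{period} and \ref{RZ}, $\overline M_{2d,ss,n}^{perf}$ is an open subscheme of
$\coprod_g\Gamma_g\backslash X$. Its preimage in the copy of $X$ indexed by $g$ is open and
$\Gamma_g$-stable, and it has the stated $k$-points by Corollary \ref{image}. As $X$ is locally
perfectly of finite type over $k$, an open subscheme is determined by its $k$-points. This
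gives $X_g^\circ$ and the first isomorphism.

Since $\varphi$ is an open immersion, the completion of $M_{2d,n,W}$ along
$\overline M_{2d,ss,n}$ is an open formal subscheme of the completion of $\sS_W$ along
$\overline{\sS}^b$. Its generic fiber is therefore the preimage of $\overline M_{2d,ss,n}$
under the specialization map of $Sh^b$. The two isomorphisms of Theorem \ref{RZ} are compatible
with specialization, so this preimage is $\coprod_g\Gamma_g\backslash sp^{-1}(X_g^\circ)$.
\end{proof}

\section{Cubic fourfolds}

We apply the argument of Section \ref{degtwo} to cubic fourfolds. Let $p\ge5$.

Let $\Lambda_0$ be the primitive cohomology lattice of a smooth cubic fourfold. It is even, of
signature $(20,2)$ and discriminant $3$. Define $G$, $K_n^p$, $\sS$, $X$ and $\mathcal M$ as
before, using $H^4$ and the square of the hyperplane class in place of $(\Lambda,\lambda)$.
Proposition \ref{shfacts} and Theorem \ref{RZ} hold for $\Lambda_0$ by the same references,
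except that $N_{0,\Q}=L_{s_0,\Q}$ is now positive definite. The moduli space $M_{cf,n}$ of
smooth cubic fourfolds with level structure is open in $\sS$. If $s_0$ comes from a cubic
fourfold, then $N_{0,\Q}$ is its space of primitive rational cycle classes of codimension two,
as used in \cite{Kreutz}. For these two facts see (\cite{MP}, 5.13 and 5.14).

\subsection{The image of the period map}

In this section a vector $\delta\in L_s$ is called a \emph{root} if $\delta^2=2$, and a
\emph{long root} if $\delta^2=6$ and $\langle\delta,L_s^p\rangle\subset3\Zh$. By the theorem of
Laza (\cite{Laza}, Theorem 1.1 and Proposition 2.15) and Looijenga \cite{Looijenga}, a point
$t\in\sS(\CC)$ lies outside $M_{cf,n}$ if and only if $L_t$ contains a root or a long root.

\begin{prop}\label{imagecubic}
A point $s\in\sS(k)$ lies outside $M_{cf,n}$ if and only if $L_s$ contains a root or a long
root.
\end{prop}

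\begin{proof}
Let $R$ and $S^\circ$ be as in Proposition \ref{extension}. Since
$H^2(S^\circ,\mathbb G_m)=0$ and vector bundles on $S^\circ$ are trivial, a family of smooth
cubic fourfolds over $S^\circ$ is cut out in $\mathbb P^5_{S^\circ}$ by a cubic form over $R$.
Its discriminant is a unit, so Proposition \ref{extension} holds for $M_{cf,n}$. The smooth
cubic forms make up an open subscheme of $\mathbb A^{56}_W$ with nonempty special fiber. The
proof of Proposition \ref{imagetwo} thus shows that a point $s\notin M_{cf,n}$ is a
specialization of a complex point $t\notin M_{cf,n}$. Then $L_t$ contains a root or a long
root, and so does $L_s$ by Proposition \ref{shfacts}(ii).

Conversely, let $\delta\in L_s$ be a root or a long root. The special divisor parametrizing
points together with a special endomorphism of given nonzero square is flat over $\Z_{(p)}$
(\cite{AGHM}, \S4.5). So $(s,\delta)$ is a specialization of a pair $(t,\delta')$ in
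characteristic zero. By Proposition \ref{shfacts}(ii), $\delta'$ is again a root or a long
root. Hence $t$ lies in the closed set $\sS\setminus M_{cf,n}$, and so does $s$.
\end{proof}

\subsection{$p$-adic uniformization}

Let $\Delta_g$ now be the set of $\delta\in N_{0,\Q}\cap g\Lambda_{0,\Zh}$ such that either
$\delta^2=2$, or $\delta^2=6$ and $\langle g^{-1}\delta,\Lambda_{0,\Zh}\rangle\subset3\Zh$. Put
$Z_\delta=\{x\in X(k)\mid x^{-1}\delta\in\Lambda_{0,W}\}$.

\begin{thm}\label{cubic}
Let $p\ge5$. Then $X(k)\setminus\bigcup_{\delta\in\Delta_g}Z_\delta$ is the set of $k$-points
of a $\Gamma_g$-stable open subscheme $X_g^\circ\subset X$, and the period map induces
isomorphisms
\[
\overline M_{cf,ss,n}^{perf}\cong\coprod_g\Gamma_g\backslash X_g^\circ,\qquad
M^{ss}_{cf,n,\Qb}\cong\coprod_g\Gamma_g\backslash sp^{-1}(X_g^\circ).
\]
\end{thm}

\begin{proof}
For $s=[x,g]$, Theorem \ref{RZ} and Proposition \ref{shfacts}(i) identify the roots and long
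roots of $L_s$ with the $\delta\in\Delta_g$ such that $x\in Z_\delta$. The proof of Theorem
\ref{main} now applies, with Proposition \ref{imagecubic} in place of Corollary \ref{image}.
\end{proof}

\end{document}
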